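\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\g{\gamma}
\newcommand\h{\hbar}
\newcommand\hh{{\widetilde\hbar}}
\renewcommand\O{{\cal O}}
\newcommand\cA{{\cal A}}
\newcommand\cD{{\cal D}}
\newcommand\cG{{\cal G}}
\newcommand\cH{{\cal H}}
\newcommand\cR{{\cal R}}
\newcommand\cW{{\cal W}}
\newcommand\cY{{\cal Y}}
\newcommand\fb{{\mathfrak b}}
\newcommand\oX{{\overline X}}
\newcommand\hF{\widehat F}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\dv{\operatorname{div}}
\newcommand\qed{\,\,$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{ques}{Question}

\begin{document}

\title{Canonical quantization of affine Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

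\begin{abstract}
Kontsevich attached a semi-formal quantization to a smooth affine Poisson variety with a suitable smooth compactification, and asked whether it depends on the compactification. We prove, over $\C$, that it does not. The identifications are canonical, so the whole group of Poisson automorphisms acts on the quantized algebra.

We also remove his cohomological conditions and allow arbitrary normal compactifications. The resulting algebra is always a free deformation of polynomial growth. It is semi-formal as soon as one compactification has rational singularities.
\end{abstract}

\section*{Introduction}

This paper concerns the quantization of a smooth affine Poisson variety $(X,\g)$ by an algebra of polynomial size. The formality theorem deforms the completed module $\O(X)[[\h]]$. In \cite[Construction 3]{K} Kontsevich cut out of it a much smaller, semi-formal deformation by imposing conditions at infinity. His input is a {\em quantizable} compactification $\oX$: it is smooth, its boundary is ample, $\g$ is tangent to the boundary, and $H^1(\oX,\O)=H^2(\oX,\O)=0$. He asked \cite[Question 4]{K} whether the algebras obtained from different compactifications can be identified canonically. We show that they can, and we extend the construction to all normal compactifications, with no vanishing conditions.

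Kontsevich suggested interpolating between two compactifications by intersecting their filtrations, and observed that this leads to singular spaces. There is a second difficulty: the intersected filtration has no reason to be finitely generated. We replace it by a finitely generated one, at the price of an arbitrarily small pole of $\g$. Modulo a fixed power of $\h$, a sufficiently small pole is invisible.

Independence of the compactification implies that Poisson automorphisms lift to the quantization. For the symplectic affine space this is one direction of the conjecture of Belov-Kanel and Kontsevich \cite{BKK}, treated by other methods in \cite{Do,KEY}. We know of no earlier answer to the general question.

In Section 1 we describe objects of the quantized algebroid of \cite{K,Y}, following \cite{CFT}. In Section 2 we state two estimates for poles of bivector fields. In Section 3 we construct and quantize the interpolating spaces. Section 4 contains the proof of the main theorem. The estimates are proved in the Appendix.

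\subsection*{Conventions}

The ground field is $\C$, and $X$ is connected of dimension at least two. We put $A=\O(X)$ and write $\{\,,\}$ for the bracket of $\g$. We use the formality morphism of \cite{K1}, given by the same graphs in the graded case \cite{CF}. It is equivariant under linear maps. Its higher Taylor coefficients vanish when one argument is an affine vector field, and when all arguments are vector fields. Standard facts on singularities are taken from \cite[Chapter 5]{KM}.

\subsection*{Compactifications and filtrations}

\begin{dfn}
A {\em Poisson compactification} of $(X,\g)$ is a normal projective variety $\oX\supset X$ with an effective ample Cartier divisor $Z$ whose support is $\oX\setminus X$, such that $\g$ is regular and tangent to each component of $Z$ at its generic point.
\end{dfn}

Put $\deg f=\min\{x\in\Q:\dv f+xZ\ge0\}$ and $F_n=\{f\in A:\deg f\le n\}$. Then $\{F_m,F_n\}\subset F_{m+n}$.

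A deformation of $A$ over $\C[[\h]]$ is {\em semi-formal} \cite{K} if it has a split exhaustive multiplicative filtration by free modules of finite rank, and the induced filtration of $A$ has a finitely generated Rees ring. A Poisson compactification is necessary for a semi-formal quantization to exist. Indeed, the normalized Rees ring is Poisson by \cite{Ka}, and one takes its projective spectrum.

\begin{thm}\label{main}
Every Poisson compactification determines a $\C[[\h]]$-algebra $\O_{\g,\oX}(X)$, with a split exhaustive multiplicative filtration by free modules $\hF_n$ of finite rank, such that:
\begin{itemize}
\item[(a)] The algebra is a quantization of $(A,\g)$. There is an integer $c_0$ with $F_{n-c_0}\subset\hF_n/\h\hF_n\subset F_n$ for all $n$.
\item[(b)] If $R^1r_*\O=0$ for a resolution $r$ of $\oX$, then $\hF_n/\h\hF_n=F_n$ for large $n$, and the algebra is semi-formal. For a quantizable compactification it is the algebra of \cite{K}.
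\item[(c)] For any two Poisson compactifications there is a canonical isomorphism
$$\iota:\O_{\g,\oX}(X)\longrightarrow\O_{\g,\oX'}(X)$$
reducing to the identity of $A$. These isomorphisms satisfy the cocycle condition and are natural for Poisson isomorphisms. If $\deg'\le c\deg$ for an integer $c$, then $\iota(\hF_n)\subset\hF'_{cn+1}$.
\end{itemize}
\end{thm}

By (b) and (c), the algebra is semi-formal once a single Poisson compactification has rational singularities. For an arbitrary one we prove every requirement of semi-formality except finite generation of the Rees ring.

\section{Objects of the quantized algebroid}

\subsection{Jets}

Let $(U,\pi)$ be a holomorphic Poisson manifold. Let $J$ be the bundle of infinite jets of holomorphic functions, and $\cA^\bullet(J)$ the space of smooth forms with values in $J$. With the canonical flat connection $D_0$, this complex computes $H^\bullet(U,\O)$.

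Choose a smooth family $\sigma$ of formal coordinate systems, taken up to linear changes. This is a smooth splitting of $\mathfrak m\to\mathfrak m/\mathfrak m^2$, where $\mathfrak m\subset J$ is the maximal ideal, so the choices form an affine space. Locally $D_0=d+\omega$, where $\omega$ has values in formal vector fields. The formality morphism takes $\omega+\h\pi$ to a product $\star$ on $J[[\h]]$, a connection $\cD=D_0+O(\h)$ by derivations, and a $2$-form $\Theta=O(\h)$, with
$$\cD^2=[\Theta,\cdot\,],\qquad \cD\Theta=0;$$
see \cite[\S4.1]{CFT}. Its tangent map takes a Casimir function $t$ to a cocycle of degree zero, that is, to a central flat section $\hat t$.

These data describe the analytic form of the algebroid of \cite{K}. An object is a $1$-form $\alpha=O(\h)$ such that
\begin{equation}\label{mc}
\Theta+\cD\alpha+\alpha\star\alpha=0.
\end{equation}
Its endomorphisms are the flat sections of $\cD+[\alpha,\cdot\,]$.

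\subsection{Twists and weights}

Let $T=(\C^\times)^k$, $k\ge0$, have coordinates $t_1,\dots,t_k$. Suppose that $U$ is a smooth $T$-variety containing $X\times T$ as a dense open subset, that the $t_i$ are regular on $U$, and that $\pi=t^e\g$ for some $e\in\Z_{\ge0}^k$. Weights will refer to the compact subtorus of $T$. Choose $\sigma$ invariant and give $\h$ the weight $-e$. Then $\hh=\h\,\hat t^{\,e}$ is central, flat and of weight zero.

Let $\cH^i$ be the space of antiholomorphic $i$-forms on a smooth projective variety birational to $X$. These forms are closed and pull back to $U$. We use them to absorb obstructions, as is done for symplectic varieties in \cite{NT,BK}. Fix $p\in\{1,2,\dots,\infty\}$ and compute modulo $\h^p$.

\begin{dfn}
An object of the groupoid $\cG(U)$ is a $1$-form $\alpha=O(\h)$ of weight zero for which the left side of (\ref{mc}) lies in $\hh\cH^2[[\hh]]$. A morphism $\alpha\to\alpha'$ is a section $g=1+O(\h)$ of weight zero, taken modulo $1+\hh\C[[\hh]]$, such that
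$$g\star\alpha\star g^{-1}-\cD g\star g^{-1}-\alpha'\in\hh\cH^1[[\hh]].$$
\end{dfn}

The added forms are central. So $\cD+[\alpha,\cdot\,]$ is still flat, and a morphism identifies the algebras of flat sections by conjugation. In weight $a$, the $\h$-adic graded pieces of our complex compute $H^\bullet(U,\O)_{a+je}$, $0\le j<p$. The usual induction on powers of $\h$ gives the following.

\begin{itemize}
\item[(G1)] Consider a map of such data, for example a restriction. If it is bijective on $H^0,H^1$ and injective on $H^2$ in the weights $je$, it induces an equivalence of groupoids. If it is bijective on $H^0$ and injective on $H^1$ in the weights $a+je$, it is bijective on flat sections of weight $a$.
\item[(G2)] If $H^1(U,\O)$ vanishes in the weights $a+je$, every function of weight $a$ lifts to a flat section.
\end{itemize}

Convex combinations of choices of $\sigma$ give the same kind of data over the product of $U$ with a simplex. By (G1), $\cG(U)$ is independent of $\sigma$, up to canonical and coherent equivalences.

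Suppose that $U=U'\times\C^\times$, with last coordinate $t_k$, and take product coordinates. The last component of $\omega$ is then affine, so the higher graph operators do not differentiate in $t_k$. The data on $U$ are obtained from those on $U'$ by the substitution $\h\mapsto\h\,\hat t_k^{\,e_k}$. By (G1) this gives an equivalence $\cG(U')\simeq\cG(U)$, compatible with restrictions and with iteration.

In particular, restriction to $X\times T$ gives a functor $\cG(U)\to\cG(X)$. A flat section of weight $a$ restricts to $f(\hh)\,\hat t^{\,a}$ for a unique flat section $f(\h)$ on $X$. We identify it with $f$.

\subsection{Hypersurfaces}

Pridham \cite{Pr} quantized local complete intersections. We need the following version of this for the particular algebroid above.

\begin{lemma}\label{hyp}
Let $U$ be the smooth locus of a normal hypersurface $\{f=0\}$ in a ball, with a Poisson structure $\pi$. Then (\ref{mc}) has a solution on $U$.
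\end{lemma}

{\it Proof:} By normality $\pi$ lifts to a bivector field $\tilde\pi$ on the ball. Both $[\tilde\pi,f]$ and $[\tilde\pi,\tilde\pi]$ are divisible by $f$. Add a coordinate $\theta$ of degree $-1$. We can choose a vector field $\xi$ and a trivector field $\zeta$ so that
$$\Pi=f\partial_\theta+\h(\tilde\pi+\theta\,\xi\wedge\partial_\theta)+\h^2\theta\zeta$$
satisfies $[\Pi,\Pi]=\theta\kappa$, with $\kappa$ independent of $\theta$. The $\theta$-free part of $[\Pi,[\Pi,\Pi]]=0$ is $\pm f\kappa$. Hence $[\Pi,\Pi]=0$.

Let $J'$ be the bundle of jets of functions on the ball at points of $U$. For any family of formal coordinates, the formality morphism turns $\omega+\Pi$ into a curved $A_\infty$ structure on $\cA^\bullet(J'[\theta])[[\h]]$. The sums are finite in each order: polyvectors with $d_i$ indices contribute only if $\sum(d_i-2)\ge-2$, and this bounds the number of vertices $f\partial_\theta$. Modulo $\h$ we get a dg algebra quasi-isomorphic to $\cA^\bullet(J)$.

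Call such a structure {\em solvable} if its Maurer--Cartan equation has a solution divisible by $\h$. Solvability passes in both directions along a strict surjection which is a quasi-isomorphism modulo $\h$, because the errors of a lift lie in an acyclic kernel. In particular, the two ends of a structure over $U\times[0,1]$ are solvable simultaneously.

In the standard coordinates of the ball, $\omega$ consists of constant vector fields. The curvature has form degree at least two, so all its terms contain $\omega$ and vanish. Thus $0$ is a solution.

Now pass to formal coordinates $(y,\phi)$ in which $\phi$ is the jet of $f$. Then $\omega$ has no $\partial_\phi$ component. Consider forms with values in formal polyvector fields, with differential $D_0+[\phi\partial_\theta,\cdot\,]$. Let $\mathfrak n$ be the dg Lie subalgebra in which every term containing $\partial_\phi$ or $\partial_\theta$ has its coefficient in the ideal $(\phi,\theta)$. Let $\mathfrak n'\subset\mathfrak n$ consist of the elements with no such terms. Setting $\phi=\theta=0$ maps both onto the corresponding dg Lie algebra of $U$. The kernels are acyclic, since the ideal $(\phi,\theta)$ is acyclic for $\phi\partial_\theta$.

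The Maurer--Cartan element $\Pi-\phi\partial_\theta$ of $\mathfrak n$ lifts $\h\pi$. It is therefore gauge equivalent to a lift lying in $\mathfrak n'$. For that lift the linear field $\phi\partial_\theta$ contributes only to the differential, and no other operation differentiates in $\phi$ or $\theta$. So setting $\phi=\theta=0$ is a strict map onto $(\cA^\bullet(J)[[\h]],\Theta,\cD,\star)$, which is consequently solvable.
\qed

\section{Poles of bivector fields}

\subsection{Two estimates}

In this section $Y$ is a smooth connected affine variety of dimension at least two, $B=\O(Y)[t^{\pm1}]$, and $\pi$ is a Poisson structure on $\Spec B$ with Casimir function $t$. A {\em valuation} means a divisorial valuation $w$ of the fraction field of $B$, normalized by $w(t)=1$. The pole order of $\pi$ is
$$P(w)=\max\{-w(\pi(df,dg)):f,g\in\O_w\}.$$
Near a general point of the divisor, $t$ is a power of an analytic coordinate, and $\pi$ does not differentiate in it. Hence
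\begin{equation}\label{log}
w(\pi(df,dg))\ge w(f)+w(g)-P(w).
\end{equation}

Let $S\subset B$ be normal and finitely generated, with $t\in S$ and $S[1/t]=B$. A {\em resolution} of $S$ will be a smooth blow-up $\cW$ of an ideal containing a power of $t$, in which the reduced fibre $D=\{t=0\}$ has simple normal crossings. We regard components of $D$ as valuations. For a $\Q$-divisor $M$ supported on $D$, let $M(w)$ be its coefficient at $w$ divided by that of $\dv t$.

\begin{prop}\label{lift}
Suppose that $S$ is closed under the bracket of $\pi$. If some pluricanonical form on $\cW$ does not vanish along a component $w$ of $D$, then $P(w)\le0$.
\end{prop}

For the second estimate assume that $Y$ has a nowhere vanishing algebraic volume form $\Omega$. Put
$$\ell=\dv(\Omega\wedge dt/t)+D.$$
This divisor represents $K_\cW+D$ and is supported on $D$. The number $\ell(w)$ does not depend on $\cW$. It is bounded below on all valuations nonnegative on $S$, because logarithmic forms pull back to logarithmic forms. Assume also that a torus acts on $Y$, rescales $t$ by a character, and preserves $S$.

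\begin{prop}\label{est}
Let $V$ be a nonempty finite set of invariant integer-valued valuations, nonnegative on $S$, with $P\le0$ on $V$. For every $\epsilon>0$ there are an equivariant resolution on which $V$ appears, and an effective semiample $\Q$-divisor $M$ supported on $D$ and vanishing on $V$, such that
$$P(w)\le\epsilon\,(1+M(w))$$
for every component $w$ of $D$ not contained in the stable base locus of $\ell+M$.
\end{prop}

We call these components {\em essential}. Both propositions are proved in the Appendix.

\subsection{Adjoint rings}

Keep this notation. Put $Q=\ell+M+c\dv t$ for some $c\in\Z$, and
$$\fb_x=H^0(\cW,\O(\lfloor xQ\rfloor))\subset B,\qquad x\in\Q_{\ge0}.$$
These spaces are stable under the torus, and $\fb_0=S$.

\begin{lemma}\label{adj}
An element $f\in B$ lies in $\fb_x$ as soon as $w(f)\ge-xQ(w)$ for all essential $w$. For every integer $q\ge1$, the ring ${\cal S}=\bigoplus_{n\ge0}\fb_{n/q}$ is normal and finitely generated. The first cohomology of the structure sheaf on a desingularization of $\Spec{\cal S}$ vanishes in degrees $n\ge q$.
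\end{lemma}

{\it Proof:} Choose a general effective $\Delta\sim_\Q M$ with coefficients less than one. For small $\delta>0$ the pair $(\cW,D-\delta\dv t+\Delta)$ is klt, and its log canonical class is $Q$. By \cite{BCHM} it has a log canonical model $\cal N$ over $\Spec S$. We use the same letters for divisors on $\cal N$. There $Q$ is ample and $\fb_x=H^0({\cal N},\O(\lfloor xQ\rfloor))$. All components of $D$ which survive on $\cal N$ are essential. This proves the first two assertions.

The variety ${\cal T}=\Spec_{\cal N}\bigoplus\O(\lfloor nQ/q\rfloor)$ is proper and birational over $\Spec\cal S$. Locally it is a finite quotient of ${\cal N}'\times\mathbb A^1$, where ${\cal N}'\to\cal N$ is the normalized cyclic cover given by a local equation of a Cartier multiple of $Q/q$. This cover is branched only in $D$. So the klt pair pulls back to a klt pair, with effective boundary when $\delta$ is small. Hence $\cal T$ has rational singularities.

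It remains to show that $H^1({\cal N},\O(\lfloor xQ\rfloor))=0$ for $x\ge1$. On a small $\Q$-factorialization of $\cal N$ we have
$$\lfloor xQ\rfloor\sim_\Q K+\bigl(D-\{xQ\}-\delta\dv t+\Delta\bigr)+(x-1)Q.$$
The boundary is klt for small $\delta$. Apply the Kawamata--Viehweg theorem \cite[Theorem 1-2-5]{KMM} to the two birational morphisms onto $\cal N$ and $\Spec S$.
\qed

\subsection{Roots and the canonical torsor}\label{red}

Two operations will put us in the situation of Proposition \ref{est}.

First, we may adjoin an $N$-th root of $t$ and take it as the new parameter. This multiplies $P$ and $\ell$ by $N$. For sufficiently divisible $N$ it makes any given finite set of valuations integer-valued.

Second, let $X'$ be the complement of the zero section in the canonical bundle of $X$. It is affine and has a nowhere vanishing volume form. A Poisson structure on any smooth variety has a canonical $\C^\times$-invariant lift to this torsor \cite{Po}. Locally one adds the wedge product of the modular vector field and the Euler field. The lift is linear over Casimir functions. Apply it to a smooth variety on which a given valuation appears as a divisor. We see that an invariant valuation with $P\le0$ extends to the torsor as an invariant valuation with $P\le0$ and the same value group.

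\section{Models}

\subsection{Cohomology of graded rings}

Put $B_k=A[t_1^{\pm1},\dots,t_k^{\pm1}]$ and $\tau=t_1\cdots t_k$.

\begin{dfn}
A {\em model} of rank $k\ge1$ is a normal finitely generated graded subalgebra $R=\bigoplus R_at^a\subset B_k$ together with $e\in\Z^k_{\ge0}$, such that
$$t_i\in R,\qquad R[1/\tau]=B_k,\qquad t^e\{R,R\}\subset R.$$
Its {\em faces} are obtained by setting some, but not all, of the $t_i$ equal to $1$. Faces of rank one are {\em vertices}. We require the degree zero part of each vertex to be $\C$.
\end{dfn}

If $R'$ is the face $t_k=1$, then $R[1/t_k]=R'[t_k^{\pm1}]$. A model of rank one is the Rees ring of a filtration of $A$, and we use the same letter for both.

Write $H^i(R)$ for the cohomology of $\O$ on a desingularization of $\Spec R$. The following description is in the spirit of \cite{AH,LS}. It applies to any normal finitely generated graded subalgebra $R$ of $\C(X)[t_1^{\pm1},\dots,t_k^{\pm1}]$ with the same fraction field and with $R_0=\C$.

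Choose elements $f_lt^{a_l}$ generating an algebra whose normalization is $R$. Let $W$ be a smooth projective variety birational to $X$, on which the union of the divisors of the $f_l$ has simple normal crossings. Let $\cR=\bigoplus\cR_at^a$ be the normalization of the sheaf $\O_W\cdot R$.

\begin{lemma}\label{ray}
We have $H^i(R)_a=H^i(W,\cR_a)$, in both the Zariski and the analytic topology. The sheaf $\cR_a$ depends only on the spaces $R_{na}$, $n\ge0$. In particular, $\cR_0=\O_W$.
\end{lemma}

{\it Proof:} The variety $\Spec_W\cR$ is proper and birational over $\Spec R$. Locally the $f_l$ are monomials up to units, so this variety is \'etale locally toric and has rational singularities. It is affine over $W$, which gives the formula. The analytic formula follows from a Stein covering of $W$, expansion by weights, and GAGA for the coherent sheaf $\cR_a$. Finally, a homogeneous integral element satisfies a homogeneous integral equation, whose coefficients have weights $na$.
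\qed

Say that a face $R'$ {\em governs} a weight $a$ if $R_{na}=R'_{na'}$ for all $n\ge0$, where $a'$ is the projection of $a$. By the lemma, restriction $H^i(R)_a\to H^i(R')_{a'}$ is then bijective.

\subsection{Cores}

Let $R$ be a model. Let ${\cal C}\to\Spec R$ be the relative canonical model of a desingularization, and let $\cY\to\cal C$ be a crepant terminal model \cite{BCHM}. Both maps are isomorphisms over $X\times T$, and the connected group $T$ acts on both varieties. By Proposition \ref{lift}, with parameter $\tau$, the bivector field $t^e\g$ is regular on $\cY^{reg}$.

A {\em core} of $R$ is the preimage $U\subset\cY$ of ${\cal C}\setminus\Sigma$. Here $\Sigma\subset\{\tau=0\}$ is closed, $T$-stable, of codimension at least three in $\cal C$, and contains the image of the singular locus of $\cY$. Cores exist because terminal singularities have codimension at least three. Over the local scheme of $\cal C$ at a point of codimension two, $\cY$ is the minimal resolution. So any two cores contain a common one, even if they come from different $\cY$.

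We use Scheja's theorem \cite{Sch}: on a Cohen--Macaulay complex space, the local cohomology sheaves $\underline H^i_\Sigma(\O)$ vanish for $i<\operatorname{codim}\Sigma$. Since $\cal C$ has rational singularities,
\begin{equation}\label{core}
H^i(R)_a\to H^i(U,\O)_a\quad\mbox{is bijective for $i\le1$ and injective for $i=2$.}
\end{equation}
The same holds for restriction to a smaller core. By (G1), $\cG(R):=\cG(U)$ is well defined.

The part $t_k\ne0$ of a core is the product of a core of the face with $\C^\times$. Thus we have restriction functors from $\cG(R)$ to the groupoids of its faces and to $\cG(X)$, compatible with one another. By (G1) again:

\begin{itemize}
\item[(G3)] If a face governs the weights $a+je$, $0\le j<p$, then flat sections of weight $a'$ on this face extend uniquely to flat sections of weight $a$ on the model.
\end{itemize}

\subsection{Rigid models}

Call a model {\em rigid} modulo $\h^p$ if multiplication by $t^{je}$ maps $\cH^i$ bijectively onto $H^i(R)_{je}$ for all $i\le2$ and $0\le j<p$. By Lemma \ref{ray} and Hodge theory, a model with $e=0$ is rigid. A model is also rigid if $e$ is governed by a rigid face.

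\begin{prop}\label{rigid}
If $R$ is rigid, then $\cG(R)$ is nonempty, and there is exactly one morphism between any two objects.
\end{prop}

{\it Proof:} Suppose that two objects agree modulo $\h^j$. Let $\delta$ be the coefficient of $\h^j$ in their difference. Then $D_0\delta\in t^{je}\cH^2$. By rigidity and (\ref{core}), $D_0\delta=0$ and $\delta\in t^{je}\cH^1+\operatorname{im}D_0$. So $\delta$ can be removed by a morphism. If $1+\h^jg_j+\cdots$ is an automorphism, then $D_0g_j\in t^{je}\cH^1$. Hence $D_0g_j=0$ and $g_j\in\C t^{je}$, and this term can be removed by a scalar.

For existence we work on $\cY^{reg}$, with inclusion $\nu$ into $\cY$. By the Bianchi identity, the obstruction to extending an object from order $j$ to order $j+1$ is a class in $H^2(\cY^{reg},\O)_{je}$, modulo $t^{je}\cH^2$. Scheja's theorem gives $\nu_*\O=\O$ and $R^1\nu_*\O=0$, hence an exact sequence
$$0\to H^2(\cY,\O)\to H^2(\cY^{reg},\O)\to\Gamma(\cY,R^2\nu_*\O).$$
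By rigidity it suffices to show that the obstruction vanishes locally on $\cY$. Sections of $R^2\nu_*\O$ supported on a closed subset $\Sigma$ of the singular locus form the sheaf $\underline H^3_\Sigma(\O)$. So we may discard a subset of codimension four.

Gorenstein terminal threefold singularities are hypersurfaces \cite[Corollary 5.38]{KM}. Taking general hyperplane sections, we see that outside codimension four the local index one covers of $\cY$ are hypersurfaces. Let $O$ be a small Stein neighbourhood of such a point, and let $O'\to O^{reg}$ be the resulting finite \'etale cover.

Forms from $\cH^2$ are exact on $O^{reg}$. Indeed, take a desingularization $r$ of $\cY$ which maps to $W$. Since $R^2r_*\O=0$, the second cohomology of its fibre is spanned by Chern classes and has type $(1,1)$. Classes of type $(0,2)$ on $W$ therefore vanish on the fibre. They then vanish on $r^{-1}(O)$, and so on $O^{reg}$.

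After subtracting a central $1$-form, our object thus solves (\ref{mc}) modulo $\h^j$ on $O^{reg}$. By Lemma \ref{hyp} there is a solution to all orders on $O'$. Since $H^1(O',\O)=0$, the two are gauge equivalent there modulo $\h^j$. So the obstruction vanishes on $O'$, and by taking the trace it vanishes on $O^{reg}$.
\qed

A rigid model therefore defines an object $o(R)$ of $\cG(X)$, up to canonical isomorphism. For a rigid face $R'$ we get a canonical isomorphism $o(R)\simeq o(R')$. By uniqueness, these isomorphisms are transitive.

\subsection{Edges and triangles}

In this subsection valuations are normalized by $w(\tau)=1$, and $P$ is the pole order of $\g$. Call a normal finitely generated algebra $R\subset B_k$ {\em strict} if $\tau\in R$, $R[1/\tau]=B_k$, and $P<1$ along every component of $\{\tau=0\}$. Then $\tau\{R,R\}\subset R$. We always give strict models the vector $e=(1,\dots,1)$.

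\begin{prop}\label{fg}
Let $V$ be a nonempty finite set of $T$-invariant valuations with $P<1$. Let $B_V\subset B_k$ be the ring on which they are all nonnegative. Then every finite subset of $B_V$ lies in a strict graded subalgebra of $B_V$.
\end{prop}

{\it Proof:} Write $\tau=t^N$, with $N$ so large and divisible that $t^{N-2}\g$ has no pole on $V$ and $V$ becomes integer-valued. Lift to $Y=X'\times(\C^\times)^{k-1}$ as in \ref{red}, and let $\pi$ be the lift of $t^{N-2}\g$. Choose a graded $S$, nonnegative on the lifted $V$, which contains the given subset. Choose an integer $C\ge1$ with $\ell\ge-C$ on all valuations nonnegative on $S$, and $\ell\le C$ on $V$.

Apply Proposition \ref{est} with $\epsilon=1/q$, where $q=1+2C$. Put $Q=\ell+M-C\dv t$. Then $Q\le0$ on $V$, and $P(w)\le1+Q(w)/q$ for essential $w$. By (\ref{log}) and Lemma \ref{adj},
$$t\,\pi(d\fb_{m/q},d\fb_{n/q})\subset\fb_{(m+n+1)/q}.$$
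So $\sum_n\fb_{n/q}$ is a finitely generated graded algebra which contains $S$, is nonnegative on $V$, and is closed under the bracket of $t\pi$. By \cite{Ka} the same is true of its normalization. Let $R\subset B_V$ be the invariants of this normalization under $\mu_N\times\C^\times$. For $f,g\in R$ we have $\tau^{N-1}\{f,g\}^N\in R$. Hence $R$ is strict.
\qed

Let $G\subset G'$ be strict models of rank one. An {\em edge} from $G$ to $G'$ is a strict model of rank two with these vertices and with $R_{(n,n)}=G_n$ for all $n$. A {\em triangle} is a strict model of rank three, with vertices $G\subset G'\subset G''$, whose faces of rank two are edges and which has $R_{(n,n,n)}=G_n$. In both cases the first vertex governs the diagonal weights.

\begin{lemma}\label{fill}
Any two nested strict models of rank one are joined by an edge. Any three edges joining $G\subset G'\subset G''$ pairwise are the faces of a triangle.
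\end{lemma}

{\it Proof:} Let $k$ be $2$ or $3$, and let $R^{(i)}$ be the prescribed face $t_i=1$. The intersection of the rings $R^{(i)}[t_i^{\pm1}]$ is $B_V$, where $V$ consists of the components of $\{\tau=0\}$ in their spectra. The prescribed faces agree on overlaps, so $B_V[1/t_i]=R^{(i)}[t_i^{\pm1}]$. Also $B_V$ contains $\bigoplus G_n\tau^n$. Apply Proposition \ref{fg} to the $t_i$, to generators of $\bigoplus G_n\tau^n$, and to generators of each $R^{(i)}$ multiplied by a large power of $t_i$.
\qed

\subsection{A filtration without obstructions}

Let $F$ come from a Poisson compactification. For $N\ge1$ put
$$F^N_n=\{f\in A:\deg f\le n/N\}.$$
Its Rees ring is closed under the bracket, so $F^N$ is strict.

\begin{prop}\label{van}
There is an integer $C$ with the following property. For every $m\ge1$ and every sufficiently divisible $N$ there is a strict model $G$ of rank one such that
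$$F^N\subset G\subset F^{N'},\quad N'=\frac{Nm}{m+2C},\qquad H^1(G)_n=0\ \mbox{ for }n\ge Nm.$$
\end{prop}

{\it Proof:} Let $V$ consist of the components of $\{t=0\}$ in the spectrum of the Rees ring of $F$. Lift $V$ and $\g$ to $Y=X'$. Choose $S$ containing the Rees ring, and then $C$, as in the proof of Proposition \ref{fg}. Now replace $t$ by its $N$-th root and normalize $S$. The constant $C$ becomes $NC$.

Put $q=Nm$. Apply Proposition \ref{est} with $\epsilon=1/(2q)$, and take $Q=\ell+M+NC\dv t$. Then $Q\ge M\ge0$, and $Q\le2NC$ on $V$. Define
$$G_n=\{f\in A:ft^n\in\fb_{n/q}\},\qquad n\ge0.$$
The two bounds on $Q$ give $F^N\subset G\subset F^{N'}$.

The ring $\cal S$ of Lemma \ref{adj} is graded by the degree in $t$, the degree along the torsor, and $n$. The Rees ring of $G$ is its subring on the ray spanned by $(1,0,1)$, so it is normal and finitely generated. By Lemmas \ref{ray} and \ref{adj}, $H^1(G)_n=H^1({\cal S})_{(n,0,n)}=0$ for $n\ge q$.

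Finally, an element $f\in A$ lies in $G_n$ exactly when $w(f)\ge-n(1+Q(w)/q)$ for all essential $w$. For these $w$ we have $P(w)\le\frac12(1+Q(w)/q)$. By (\ref{log}), $\{f,g\}^2\in G_{2n+2n'+1}$ for $f\in G_n$ and $g\in G_{n'}$. Hence $G$ is strict.
\qed

\section{Affine manifolds}

\subsection{The algebra of a compactification}

Give the Rees ring of $F$ the vector $e=0$. This model is rigid for $p=\infty$. Let $\hF_n$ be the space of flat sections of weight $n$ of its object, regarded as endomorphisms of $o(F)$. Multiplication by $\hat t$ shows that $\hF_n\subset\hF_{n+1}$. We put
$$\O_{\g,\oX}(X)=\bigcup_n\hF_n.$$
A flat section which vanishes modulo $\h$ is $\h$ times a flat section. So $\hF_n/\h\hF_n$ embeds in $F_n$. It follows that $\hF_n$ is free of finite rank and that the filtration splits. The first-order commutator is that of $\star$, and is given by $\g$.

We write $\hF_n^{(p)}$ for the space of flat sections of weight $n$ modulo $\h^p$. It is finite-dimensional, and $\hF_n=\varprojlim\hF_n^{(p)}$.

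We prove (b). In Lemma \ref{ray} take $W$ with a morphism $r:W\to\oX$. Then $\cR_n=r^*\O(nZ)$ for $n\ge0$. If $R^1r_*\O=0$, Serre vanishing gives $H^1(F)_n=0$ for large $n$. By (G2), $\hF_n/\h\hF_n=F_n$ for these $n$. The Rees ring of the induced filtration has finite codimension in that of $F$, so it is finitely generated.

Suppose that $\oX$ is quantizable. Then $\cH^1=\cH^2=0$ and there is no twisting. The punctured cone over $\oX$ is the $\C^\times$-bundle used in \cite{K}. In weights $n\ge0$ its cohomology is $H^i(\oX,\O(nZ))=H^i(F)_n$. Kontsevich's graded algebra consists of the endomorphisms, of large weight, of the unique equivariant object on this bundle, and his central element is $\hat t$. By (G1) and GAGA its components are our $\hF_n$. So the two algebras agree.

\subsection{Comparison of compactifications}

We prove (c). Fix a finite $p$. In Lemma \ref{ray} the same $W$ serves for all the models $F^N$, and
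$$\O_W\subset\cR_j\subset\O_W(\lfloor j\,r^*Z/N\rfloor).$$
So $\cR_j=\O_W$ for $0\le j<p$ when $N$ is large, and then $F^N$ is rigid. From now on we use only such $N$, with $N\ge p$.

{\it Step 1.} Let $G\subset G'$ be rigid strict models of rank one. An edge between them is rigid, and gives an isomorphism $\phi:o(G)\to o(G')$. For $G\subset G'\subset G''$, any three edges bound a triangle by Lemma \ref{fill}, and the triangle is rigid. Hence the three isomorphisms form a commutative diagram. Take $G''=G'$, fix two edges and vary the third. We see that $\phi$ does not depend on the edge. Thus the isomorphisms $\phi$ are canonical and compatible with composition.

{\it Step 2.} Consider the model
$$R_{(a_1,a_2)}=\{f:\deg f\le\min(a_1,a_2/N)\},\qquad e=(0,1).$$
It is the normalized base change of the Rees ring of $F$ under $t=t_1t_2^N$. Its vertices are $F$ and $F^N$. The first vertex governs $e$, so the model is rigid. It gives an isomorphism $\psi_N:o(F)\to o(F^N)$.

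For $N_1\ge N_2$ we have $\phi\,\psi_{N_1}=\psi_{N_2}$. This follows from the rigid model of rank three defined by $\deg f\le\min(a_1,a_2/N_1,a_3/N_2)$, with $e=(0,1,1)$.

The first vertex of $R$ governs the weights $(n,Nn+j)$. The second governs $(n+1,Nn+j)$, since $j<p\le N$. So (G3) gives:

\begin{itemize}
\item[(G4)] The map $\psi_N$ takes $\hF_n^{(p)}$ to flat sections of weight $Nn$ on $F^N$. Its inverse takes all such sections into $\hF_{n+1}^{(p)}$.
\end{itemize}

{\it Step 3.} Let $F,F'$ come from two Poisson compactifications. By finite generation, $\deg'\le c\deg$ for some integer $c$. Choose large $N,N'$ with $F^N\subset F'^{\,N'}$, and put
$$\iota^{(p)}=(\psi'_{N'})^{-1}\,\phi\,\psi_N:\ o(F)\longrightarrow o(F').$$
By Steps 1 and 2 this is independent of $N$ and $N'$, and satisfies the cocycle condition. Choices which serve for $p$ serve for all smaller orders, so the $\iota^{(p)}$ are compatible. In the limit they give an isomorphism $\iota$ between the endomorphism algebras of $o(F)$ and $o(F')$.

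Take $N=cN'$. By (G4), an element of $\hF_n^{(p)}$ gives a flat section of weight $Nn$ on $F^N$. By (G3) it extends over the edge in weight $(Nn,Nn)$. Its restriction to $F'^{\,N'}$ has weight $N'cn$. By (G4) again, it lands in $\hF'^{\,(p)}_{cn+1}$.

This bound does not depend on $p$. Therefore $\iota(\hF_n)\subset\hF'_{cn+1}$. The same argument applies to the inverse, so $\iota$ identifies the two algebras. Since it does not depend on any choice, it is natural for Poisson isomorphisms.

\subsection{Lifting of functions}

It remains to prove the lower bound in (a). Let $f\in F_m$ with $m\ge1$, and fix a finite $p$. Take $F^N\subset G\subset F^{N'}$ from Proposition \ref{van}, with $N$ large. By Lemma \ref{fill} these are the vertices of a triangle. The triangle is rigid because $F^N$ is. Restrict its object to all faces.

We have $f\in G_{Nm}$, and $H^1(G)_{Nm+j}=0$ for $j\ge0$. By (G2), $f$ lifts to a flat section of weight $Nm$ on $G$. By (G3) this section extends over the edge from $G$ to $F^{N'}$. We obtain a flat section of weight $Nm=N'(m+2C)$ on the rigid model $F^{N'}$. By (G4), $f$ lifts to $\hF^{(p)}_{m+2C+1}$.

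As $p$ varies, the lifts form an inverse system of nonempty finite-dimensional affine spaces. Its limit is nonempty. This proves (a), with $c_0=2C+1$, and completes the proof of Theorem \ref{main}.
\qed

\subsection{Examples and questions}

A Poisson automorphism of $X$ carries one Poisson compactification to another. Composing the induced map of algebras with $\iota$, we get an action of the abstract group $\operatorname{Aut}(X,\g)$ on $\O_{\g,\oX}(X)$ which lifts its action on $A$.

For example, let $\g$ be a bracket on affine space with coefficients of degree at most two. The projective space is a quantizable compactification, and the algebra is $\C[x]\otimes\C[[\h]]$ with the standard star product \cite[\S4.1]{K}. Thus all polynomial Poisson automorphisms lift to this algebra, compatibly with composition.

\begin{ques}
Is $\O_{\g,\oX}(X)$ semi-formal for every Poisson compactification?
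\end{ques}

By (b) and (c) it would suffice to find one Poisson compactification with $R^1r_*\O=0$. Proposition \ref{van} gives the required vanishing of cohomology only up to an arbitrarily small pole of $\g$.

\appendix

\section{Proofs of the estimates}

We write $dd^c=i\partial\bar\partial$ and $\theta_\rho=dd^c\rho+i\partial\rho\wedge\bar\partial\rho$. A semipositive $(1,1)$-form $\theta$ defines a seminorm $|\cdot|_\theta$ on bivectors. We denote by $\widetilde\max$ a regularized maximum, equal to the maximum when its arguments differ by at least one. We abbreviate plurisubharmonic to psh.

\subsection{An integral inequality}

The following is a variant of the Chern--Levine--Nirenberg inequality.

\begin{lemma}\label{stokes}
On a complex manifold of dimension $n\ge2$, let $\pi$ be a holomorphic bivector field and $s$ a holomorphic $r$-canonical form. Put $\mu=|s|^{2/r}$. Let $\rho$ be psh of class $C^{1,1}$, with $\{\rho\le3\}$ compact. Let $\psi$ be smooth and psh, with $|\psi|\le L$ on this set. Then, for an absolute constant $C$,
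$$\int_{\rho<1}|\pi|^2_{dd^c\psi}\,\mu\le CL^2\int_{\rho<3}|\pi|^2_{\theta_\rho}\,\mu.$$
\end{lemma}

{\it Proof:} We may take $L=1$. Define a form $\Xi$ by $\theta^2\wedge\Xi=|\pi|^2_\theta\,\mu$. Locally write $s=g\,(dz)^r$ and $\beta=\iota_\pi dz$. Up to a positive constant, $\Xi=e^\phi\,i^{(n-2)^2}\beta\wedge\bar\beta$ with $\phi=\frac2r\log|g|$. For smooth $\phi$,
$$dd^c\bigl(e^\phi i^{(n-2)^2}\beta\wedge\bar\beta\bigr)=e^\phi\bigl(dd^c\phi\wedge i^{(n-2)^2}\beta\wedge\bar\beta+i^{(n-1)^2}\beta'\wedge\bar\beta'\bigr),$$
where $\beta'=\partial\beta+\partial\phi\wedge\beta$. So $\Xi$ is locally a uniform limit of smooth positive forms with positive $dd^c$.

Put $u=\widetilde\max(\psi,6\rho-9)$ and $v=\widetilde\max(1,6\rho-9)$ on $\{\rho<3\}$. Then $u=\psi$ on $\{\rho<1\}$, the function $v-u$ is nonnegative with compact support, and $dd^cv\le C\theta_\rho$. Integration by parts, after a partition of unity and smoothing, gives
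$$\int\bigl((dd^cv)^2-(dd^cu)^2\bigr)\wedge\Xi=\int dd^c(v-u)\wedge dd^c(u+v)\wedge\Xi\ge0.$$
The lemma follows.
\qed

Return to the notation of Section 2. Put $L=\log(1/|t|)$, with $t$ small. Let $y$ be a list of generators of $S$, and let $\cW$ be the blow-up of the ideal $(g_l)$. Put
$$\psi=|y|^2+\log\sum|g_l|^2.$$
Then $dd^c\psi$ extends to a K\"ahler form on $\cW$, and $\psi=O(L)$ where $y$ is bounded.

\medskip
{\it Proof of Proposition \ref{lift}:} Let $s$ be the given $r$-canonical form. Apply Lemma \ref{stokes} on each fibre $t\ne0$, with the form $s/(dt)^r$ and with $\rho=c|y|^2$. Choose $c>0$ so that $\rho<1$ at a general point of $w$. The brackets of the generators lie in $S$, so $|\pi|_{\theta_\rho}$ is bounded on $\{\rho\le3\}$. Integrate the inequality in $t$. The right side is finite, because $L^2|s|^{2/r}$ is locally integrable on $\cW$. So $\pi$ is square integrable near a general point of $w$, and has no pole there.
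\qed

\subsection{Envelopes}

We bound the Hessian of an envelope by moving analytic discs. Discs are used for regularity in the ball in \cite{DR}. Here we also need to control holomorphic tensors.

\begin{lemma}\label{disc}
Let $h$ be a smooth function on a connected Stein manifold $Y$, and let $u$ be its largest psh minorant. Assume that some psh minorant equals $h$ outside a compact set. Let $\eta$ be a Hermitian metric with $dd^ch\le\eta$ and $|\partial h|_\eta\le1$.

Then $u$ is of class $C^{1,1}$. At almost every point $x$ there is a Hermitian metric $\eta_x$ on $T_xY$ such that $\theta_u\le2\eta_x$ and, for every holomorphic tensor field $\kappa$ and constants $c,c'$,
$$\log|\kappa|_\eta\le ch+c'\ \mbox{ on }Y\quad\Longrightarrow\quad\log|\kappa|_{\eta_x}\le c\,u(x)+c'.$$
\end{lemma}

{\it Proof:} Fix a relatively compact domain $Y_0$ containing the compact set. The envelope of $h$ on $Y_0$ equals $h$ near the boundary and extends to $Y$, so it equals $u$. By Poletsky's theorem \cite{LaS}, $u(x)$ is the infimum of the boundary averages of $h\circ f$ over closed analytic discs $f$ in $Y_0$ with $f(0)=x$.

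By the Wiener--Masani factorization (for smooth data see \cite[\S8.1]{PS}), $f^*TY$ has a holomorphic frame $E$ which is continuous on the closed disc and $\eta$-orthonormal on the circle. The logarithm of the norm of a holomorphic tensor in this frame is subharmonic. Apply this to finitely many $1$-forms and vector fields spanning $T^*Y$ and $TY$ over $\overline{Y_0}$. We see that $E$ and $E^{-1}$ are bounded independently of $f$.

Embed $Y$ in a vector space, and let $\varpi$ be a holomorphic retraction of a neighbourhood onto $Y$. For $z$ in a fixed small ball, let $H(z)$ be the boundary average of $h\circ\varpi(f+Ez)$. The functions $H$ are uniformly bounded in $C^3$, and
$$u\bigl(\varpi(x+E(0)z)\bigr)\le H(z),\qquad dd^cH(0)\le dd^c|z|^2,\qquad|\partial H(0)|\le1.$$
Pass to a limit along a minimizing sequence of discs. Then $H(0)=u(x)$, so $u$ is touched from above at $x$ by a function with uniformly bounded $C^2$ norm. Thus $u$ is locally semiconcave. Being subharmonic in local coordinates, it is $C^{1,1}$.

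Let $\eta_x$ make the limit of the frames $E(0)$ orthonormal. Wherever $u$ is twice differentiable we get $\theta_u\le2\eta_x$. The assertion on tensors is the limit of the mean value inequalities on the discs.
\qed

\subsection{Proof of Proposition \ref{est}}

We work on the fibres $Y\times\{t\}$ as $t\to0$. The constants in $O(\cdot)$ may depend on everything except $t$ and the point.

{\it Step 1: fixed data.} Choose an equivariant smooth projective compactification $W$ of $Y$, and an effective very ample divisor $H$ with support $W\setminus Y$. Let $x$ be a basis of $H^0(W,H)$. Choose $q$ so that $t^qx$ lies in $S$, include these functions in the list $y$, and put
$$\varphi_t=\tfrac12\log(1+|t^qx|^2).$$
Fix an equivariant resolution on which $V$ appears, with potential $\psi_0$ as above. Continuous semialgebraic functions on closed sets grow polynomially. Hence, for some $C_1\ge1$,
$$\log|\pi|_{dd^c\psi_0}\le C_1\max(L,\varphi_t).$$
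Near a general point of each $v\in V$ choose coordinates $(t,z)$. The field $\pi$ is regular in these charts. Let $K_t$ be the union of the balls $|z|\le1$ in the fibre. Let $\chi\ge0$ be a cutoff function, equal to $0$ on $K_t$ and to $1$ outside the balls $|z|<2$.

{\it Step 2: an algebraic weight.} For $m\ge1$ let $\Lambda$ be the $\C[t]$-module of elements of $H^0(W,mH)[t^{\pm1}]$ which are nonnegative on $V$. It is finitely generated. Indeed, a basis of $H^0(W,mH)$ has a nonzero generalized Wronskian. So the coefficients of an element in this basis are obtained from it by fixed differential operators, and these lower a valuation by a bounded amount.

Let $(e_j)$ be a basis of $\Lambda$. The valuations in $V$ are integer-valued, so the restrictions of the $e_j$ to $K_0$ are linearly independent. Therefore
\begin{equation}\label{basis}
|c|\le O(1)\,\Bigl\|\sum c_je_j\Bigr\|_{L^2(K_t,\,|dz|^2)}\qquad\mbox{for all constants }c_j.
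\end{equation}
Put $\Phi=\frac1{2m}\log\sum|e_j|^2$. Choose a higher equivariant resolution $\cW$ on which $\Lambda$ generates an invertible sheaf $\O(mM_0)$. Since $1\in\Lambda$, the divisor $M_0$ is effective. It is semiample, supported on $D$, and vanishes on $V$.

{\it Step 3: an analytic weight.} Fix $0<\delta<1$. Choose $C_m\ge1$ with $\Phi\le\varphi_t+C_mL+O(1)$, and put
$$h=\widetilde\max(\delta^{-1}C_mL\chi,\ \varphi_t).$$
Let $u$ be its envelope on the fibre. Lemma \ref{disc} applies with $\eta$ a constant multiple of $L^2dd^c\psi_0$. We have $\log|\pi|_\eta\le C_1h+O(\log L)$ and $|dy_i|_\eta=O(1)$. Hence, almost everywhere,
\begin{equation}\label{tensor}
\log|\pi|_{\eta_x}\le C_1u(x)+O(\log L),\qquad|dy_i|_{\eta_x}=O(1).
\end{equation}

We claim that, if $m$ is large in terms of $\delta$, then
\begin{equation}\label{approx}
(1-\delta)\Phi-O(1)\le u\le(1+\delta)\Phi+\delta L+O(1).
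\end{equation}
The function $\Phi$ is bounded above in the charts. Outside them $(1-\delta)\Phi\le h+O(1)$ by the choice of $C_m$. This gives the first inequality.

For the second we use Demailly's approximation argument \cite{De}. By the Ohsawa--Takegoshi theorem there are constants $m_0$ and $C$, depending only on $(W,H)$ and a volume form $dV$ on $W$, with the following property. For every psh weight $\phi$ on $(m-m_0)H$ and every point of $Y$ where $\phi$ is finite, there is $g\in H^0(W,mH)$ such that $|g|=e^{\phi+m_0\varphi_1}$ at this point and
$$\int|g|^2e^{-2\phi-2m_0\varphi_1}\,dV\le C.$$
Take $\phi=(m-m_0)u$, which is allowed since $u=\varphi_t$ near infinity. On $K_t$ we have $u=O(1)$. There the form $e^{-2m_0\varphi_1}dV$ is at least $|t|^{2C_2}|dz|^2$, with $C_2$ independent of $m$. Expanding $g$ in the $e_j$ and using (\ref{basis}), we get
$$(m-m_0)u\le m\Phi+C_2L+O(1).$$
Since $\Phi$ is bounded below, this proves (\ref{approx}).

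{\it Step 4: the estimate.} Choose an integer $\lambda\ge2C_1/\epsilon$ and put $M=\lambda M_0$. Let $w$ be essential, and put $b=M_0(w)$. Take $f\in H^0(\cW,r(\ell+M))$ which generates this sheaf at a general point of $w$. On the fibres put $\mu=|f|^{2/r}|\Omega|^2$.

Locally on $\cW$, the measure $e^{-2\lambda\Phi}\mu$ is bounded by the volume form of a generator of the relative logarithmic canonical bundle. So its mass on a set where $y$ is bounded is $L^{O(1)}$. Near a general point of $w$ it is comparable with that volume form, and $\Phi=bL+O(1)$ there.

Put $b'=(1+\delta)b+\delta$ and $b''=b'/(1-\delta)$, and take
$$\rho=c\,(e^{u-b'L}+|y|^2).$$
By (\ref{approx}) we can choose the constant $c>0$ so that $\rho<1$ near our general point of $w$. On $\{\rho\le3\}$ the functions $y$ are bounded, $u\le b'L+O(1)$, and $\Phi\le b''L+O(1)$. By (\ref{tensor}), on this set $\theta_\rho\le O(1)\,\eta_x$ and $|\pi|_{\theta_\rho}\le L^{O(1)}e^{C_1b'L}$. Lemma \ref{stokes}, with the potential $\psi$ of $\cW$, now gives
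$$e^{2(P(w)+\lambda b)L}\le L^{O(1)}\,e^{2(C_1b'+\lambda b'')L}.$$
Letting $t\to0$, we obtain
$$P(w)\le C_1b'+\lambda(b''-b).$$
The right side is an affine function of $b\ge0$ whose coefficients tend to those of $C_1b$ as $\delta\to0$. The numbers $C_1$ and $\lambda$ do not depend on $\delta$ or $m$. So for small $\delta$ we get $P(w)\le2C_1b+\epsilon\le\epsilon\,(1+M(w))$.
\qed

\begin{thebibliography}{BCHM}
\small

\bibitem[AH]{AH} K. Altmann, J. Hausen, Polyhedral divisors and algebraic torus actions, Math. Ann. 334 (2006).

\bibitem[BKK]{BKK} A. Belov-Kanel, M. Kontsevich, Automorphisms of the Weyl algebra, Lett. Math. Phys. 74 (2005).

\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, Fedosov quantization in algebraic context, Mosc. Math. J. 4 (2004).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

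\bibitem[CF]{CF} A. Cattaneo, G. Felder, Relative formality theorem and quantisation of coisotropic submanifolds, Adv. Math. 208 (2007).

\bibitem[CFT]{CFT} A. Cattaneo, G. Felder, L. Tomassini, From local to global deformation quantization of Poisson manifolds, Duke Math. J. 115 (2002).

\bibitem[De]{De} J.-P. Demailly, {\it Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem[DR]{DR} E. Di Nezza, A. Rashkovskii, Regularity of rooftop envelopes, arXiv:2604.18855.

\bibitem[Do]{Do} C. Dodd, The $p$-cycle of holonomic $D$-modules and quantization of exact algebraic Lagrangians, arXiv:1510.05734.

\bibitem[Ka]{Ka} D. Kaledin, Normalization of a Poisson algebra is Poisson, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[KEY]{KEY} A. Kanel-Belov, A. Elishev, J.-T. Yu, Augmented polynomial symplectomorphisms and quantization, arXiv:1812.02859.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, Introduction to the minimal model problem, Adv. Stud. Pure Math. 10 (1987).

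\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[K]{K} M. Kontsevich, Deformation quantization of algebraic varieties, Lett. Math. Phys. 56 (2001); arXiv:math/0106006.

\bibitem[K1]{K1} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003).

\bibitem[LaS]{LaS} F. L\'arusson, R. Sigurdsson, Plurisubharmonic functions and analytic discs on manifolds, J. Reine Angew. Math. 501 (1998).

\bibitem[LS]{LS} A. Liendo, H. S\"u\ss, Normal singularities with torus actions, Tohoku Math. J. 65 (2013).

\bibitem[NT]{NT} R. Nest, B. Tsygan, Deformations of symplectic Lie algebroids, deformations of holomorphic symplectic structures, and index theorems, Asian J. Math. 5 (2001).

\bibitem[Po]{Po} A. Polishchuk, Algebraic geometry of Poisson brackets, J. Math. Sci. 84 (1997).

\bibitem[PS]{PS} A. Pressley, G. Segal, {\it Loop groups}, Oxford University Press, 1986.

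\bibitem[Pr]{Pr} J. P. Pridham, Quantisation of derived Poisson structures, arXiv:1708.00496.

\bibitem[Sch]{Sch} G. Scheja, Fortsetzungss\"atze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung, Math. Ann. 157 (1964).

\bibitem[Y]{Y} A. Yekutieli, Twisted deformation quantization of algebraic varieties, Adv. Math. 268 (2015).

\end{thebibliography}

\end{document}
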